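\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setenumerate[0]{label={\rm (\roman*)},leftmargin=*,itemsep=.2ex}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\U}{\mathcal{U}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Gw}{\mathcal{G}^{\mathrm w}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\boldsymbol{F}}
\newcommand{\Fa}{\boldsymbol{\acute F}}
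\newcommand{\one}{\mathbf{1}}
\newcommand{\standing}[1]{\par\medskip\noindent\fbox{\parbox{.97\textwidth}{#1}}\par\medskip}

\title[Normal subgroups of restricted universal groups]{Normal subgroups of restricted universal groups for right-angled buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The restricted universal groups of Adrien Le Boudec consist of automorphisms of a tree whose local actions lie in a given permutation group, with finitely many exceptions. They are a rich source of infinite simple groups.

Jens Bossaert and Tom De Medts carried the construction over to right-angled buildings, and stated a criterion for virtual simplicity in the thick, locally finite case.

We determine the smallest nontrivial normal subgroup of these groups, and the quotient by it, whenever the building is irreducible and the action is not free. This gives an exact criterion for simplicity, a corrected criterion for virtual simplicity, and a formula for the index of the simple subgroup. We need neither thickness nor local finiteness, and by counting singular tree-walls instead of singular panels we also remove the restriction on rungs.
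\end{abstract}

\maketitle

\section{Introduction}

The \emph{universal group} $U(F)$ of Marc Burger and Shahar Mozes \cite{BM} consists of the automorphisms of a regular tree that act locally like a given permutation group $F$. Adrien Le Boudec \cite{LB} studied the larger groups $G(F,F')$, in which finitely many local actions may lie in an overgroup $F'$ with the same orbits. He found sufficient conditions for $G(F,F')$ to have a simple subgroup of index two, or of index eight. Pierre-Emmanuel Caprace, Colin Reid and Phillip Wesolek \cite[Proposition 9.2.13]{CRWe} then characterized virtual simplicity in the non-discrete case, without determining the index.

For right-angled buildings, the starting point is Caprace's simplicity theorem for the full group of type-preserving automorphisms \cite{Cap}. Universal groups $\U(\F)$, with one local group $F_i$ for each type $i$, were introduced by Tom De Medts, Ana Silva and Koen Struyve \cite{DMSS} and studied further in \cite{BDM21,CDM}. Jens Bossaert and De Medts \cite{BDM} defined the \emph{restricted universal groups} $\G(\F,\Fa)$, whose elements have local actions in $\acute F_i$ at all panels, and in $F_i$ at all but finitely many. Their main theorem\footnote{All statements and numbers quoted from \cite{BDM} refer to the arXiv version.} \cite[Theorem 7.25]{BDM} concerns thick, irreducible, locally finite buildings. It assumes that some $\acute F_i$ is not free, and that $F_i=\acute F_i$ whenever $i$ is a \emph{rung type}, i.e., commutes with two types that do not commute with each other. It states that $\G(\F,\Fa)$ is virtually simple exactly when all $\acute F_i$ are generated by point stabilizers and the types with transitive $\acute F_i$ form a vertex cover of the diagram.

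This leaves open when the group is simple, what the index of the simple subgroup is, and what the normal subgroups are in general. In this paper we answer these questions. We do so for the groups $\Gw(\F,\Fa)$ whose elements have finitely many singular \emph{tree-walls} (parallel classes of panels). Every $\G(\F,\Fa)$ belongs to this family, and under the hypotheses just quoted $\G(\F,\Fa)=\Gw(\F,\Fa)$; see Lemma~\ref{lem:compare}. For a permutation group $H$, write $H^+$ for the subgroup generated by the point stabilizers. Our main result (Theorems~\ref{thm:quotient} and~\ref{thm:main}) reads as follows.

\begin{theorem*}
Let $\Delta$ be an irreducible semiregular right-angled building over a finite set $I$ with $|I|\geq2$, not necessarily thick or locally finite. Let $F_i\leq\acute F_i$ be local groups with the same orbits, and let $\G=\Gw(\F,\Fa)$. Let $r_i$ be the number of orbits of $\acute F_i^+$, and put
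\[ D_i=[\acute F_i^+,\acute F_i^+]\,F_i^+,\qquad A_i=\acute F_i^+/D_i,\qquad n_i=\prod_{j\,:\,m_{ij}=\infty}r_j . \]
\begin{enumerate}
\item If some $\acute F_i$ is not free, then $N=[\G^+,\G^+]$ is simple and lies in every nontrivial normal subgroup of $\G$. The quotient is an explicit extension
\[ 1\longrightarrow\bigoplus_{i\in I}\ \bigoplus_{\omega\in\bar\W_i}A_i\longrightarrow\G/N\longrightarrow\U_{\bar\Delta}\bigl((\acute F_i/\acute F_i^+)_{i\in I}\bigr)\longrightarrow1, \]
where $\bar\Delta$ is the building with parameters $r_i$ and $\bar\W_i$ is its set of $i$-tree-walls.
\item $\G$ is virtually simple if and only if $\{i\mid\acute F_i^+\text{ is transitive}\}$ is a vertex cover of the diagram and
\[ \prod_{i\in I}\ [\acute F_i:\acute F_i^+]\cdot|A_i|^{n_i} \]
is finite (which is automatic for locally finite $\Delta$). This number is then the index of the simple subgroup.
\item $\G$ is simple if and only if $\acute F_i=D_i$ for all $i$ and $\{i\mid\acute F_i\text{ is transitive}\}$ is a vertex cover of the diagram.
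\end{enumerate}
\end{theorem*}

For locally finite $\Delta$, part (ii) imposes no condition on the local groups outside the vertex cover. The ``only if'' half of \cite[Theorem 7.25]{BDM} is therefore not correct as stated; Remark~\ref{rem:correction} has a counterexample that can be checked by hand. Equality of the orbits is part of the definition in \cite{BDM}, and it is no restriction for deciding (virtual) simplicity: by Proposition~\ref{prop:orbits}, either it can be arranged without changing the group, or the group maps onto $\Z$.

For $\F=\Fa$, all $A_i$ are trivial, and results of the kind in (i) are due to Caprace and De Medts \cite[Section 3]{CDM}; see also \cite{RS} for trees. Part (iii) then becomes \cite[Theorem 5.7]{BDM21}. Our contribution lies in the case $\F\neq\Fa$, and above all in the computation of $\G^+/N$. Le Boudec's subgroups of index eight are defined by counting singularities modulo two. Such a count only detects quotients of $\acute F_i$ in which all of $F_i$ dies, whereas in $\acute F_i/D_i$ only $F_i^+$ has to die. We thus have to make sense of a product of infinitely many nontrivial local actions.

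To our knowledge, the exact criterion and the general index formula are new even for trees: if $G(F,F')$ is virtually simple, then its largest proper quotient is $(F'/[F',F']F^+)\wr C_2$ (Corollary~\ref{cor:trees}). Passing to tree-walls also gives more examples. If every type is a rung type, as for Bourdon's buildings, then $\G(\F,\Fa)$ is just $\U(\F)$ \cite[Corollary 4.8]{BDM}. The groups $\Gw(\F,\Fa)$, in contrast, provide a dense, finitely generated, simple subgroup of $\Aut(\Delta)$ for every thick, irreducible, locally finite $\Delta$ (Corollary~\ref{cor:dense}).

\subsection*{Outline of the paper.}

Section~\ref{sec:pre} collects the background on colorings, tree-walls and wings, and describes automorphisms by their \emph{portraits}. In Section~\ref{sec:compress}, we adapt a classical simplicity argument to groups that \emph{compress} wings.

The groups $\Gw(\F,\Fa)$ are defined in Section~\ref{sec:def}. In Section~\ref{sec:perm}, we find two generating sets for $\G^+$ and determine its orbits.

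Section~\ref{sec:monolith} is the heart of the paper. There we identify the monolith $N$, regularize the infinite products mentioned above (Proposition~\ref{prop:Phi}), and compute $\G/N$. The simplicity criteria and their applications follow in Section~\ref{sec:simple}.

%------------------------------------------------------------------------

\section{Preliminaries: Colorings, tree-walls and wings}\label{sec:pre}

Let $M=(m_{ij})$ be a right-angled Coxeter matrix over a finite set $I$. Its \emph{diagram} has an edge $\{i,j\}$ whenever $m_{ij}=\infty$, and a \emph{vertex cover} is a subset of $I$ meeting every edge. We put $i^\perp=\{j\mid m_{ij}=2\}$. Buildings are chamber systems, and morphisms and automorphisms preserve types. We write $c\sim_i d$ if $c$ and $d$ lie in a common $i$-panel, and we allow $c=d$, also in galleries.

\begin{definition}
Let $\Omega_i$ be nonempty sets and $q_i=|\Omega_i|$. A \emph{colored building} is a building $\Delta$ of type $M$ with a \emph{legal coloring} $\lambda=(\lambda_i)\colon\Delta\to\prod_i\Omega_i$: each $\lambda_i$ is bijective on $i$-panels and constant on all other panels. We permit $q_i=1$, in which case $\Delta$ is a building over the remaining types and its $i$-panels are single chambers.
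\end{definition}

A colored building is determined up to isomorphism by $M$ and the sets $\Omega_i$; see \cite[Proposition 1.2]{HP} and \cite[Proposition 2.44]{DMSS}. It has the following model \cite[Section 3]{CDM}. Give each $\Omega_i$ a group structure. Then $\Delta$ is the graph product in which $\Omega_i$ and $\Omega_j$ commute when $m_{ij}=2$, the residues of type $K$ are the left cosets of $\Delta_K=\langle\Omega_k\mid k\in K\rangle$, and $\lambda$ is the canonical homomorphism onto the direct product. Two facts can be read off from this model.
\begin{enumerate}[label={\rm (B\arabic*)}]
\item On a residue of type $K$, the colors $\lambda_j$ with $j\notin K$ are constant, and $(\lambda_k)_{k\in K}$ is onto $\prod_{k\in K}\Omega_k$. It is bijective if the types in $K$ commute pairwise.
\item Call a closed gallery \emph{elementary} if it uses only one type, or only two types $i,j$ with $m_{ij}=2$. Every closed gallery can be made trivial by inserting and deleting elementary closed galleries.
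\end{enumerate}

\begin{lemma}\label{lem:lift}
Let $(\Delta,\lambda)$ and $(\Delta',\lambda')$ be colored buildings of type $M$.
\begin{enumerate}
\item Let $\phi,\psi\colon\Delta\to\Delta'$ be morphisms with $\lambda'\phi=\lambda'\psi$ on a gallery-connected set $C$. If they agree at one chamber of $C$, they agree on $C$.
\item Let $\mu\colon\Delta\to\prod_i\Omega_i'$ be such that each $\mu_i$ is constant on all residues of type $I\setminus\{i\}$. If $\lambda'(c')=\mu(c)$, there is a morphism $\phi$ with $\phi(c)=c'$ and $\lambda'\phi=\mu$.
\end{enumerate}
\end{lemma}
\begin{proof}
A chamber of a given panel is determined by its color, which proves (i). In (ii), if $d\sim_ie$ and $\lambda'(d')=\mu(d)$, then exactly one $e'\sim_id'$ has color $\mu(e)$. So every gallery from $c$ has a unique image starting at $c'$. Elementary closed galleries have closed images by (B1), hence so do all closed galleries by (B2).
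\end{proof}

\begin{definition}
\begin{enumerate}
\item An \emph{$i$-tree-wall} is a residue of type $\{i\}\cup i^\perp$. Let $\W_i$ be the set of $i$-tree-walls, and $\W$ the disjoint union of the $\W_i$. We write $\T_i(c)$ for the $i$-tree-wall and $\R_i(c)$ for the residue of type $I\setminus\{i\}$ containing $c$.
\item The \emph{$i$-tree-wall tree} $\Gamma_i$ has vertices $\T_i(c)$ and $\R_i(c)$, and edges $\{\T_i(c),\R_i(c)\}$, for $c\in\Delta$. We call the $\R_i(c)$ its \emph{residue vertices}.
\end{enumerate}
\end{definition}

The graph $\Gamma_i$ is the Bass--Serre tree of $\Delta_{I\setminus\{i\}}*_{\Delta_{i^\perp}}(\Delta_{i^\perp}\times\Omega_i)$; see also \cite[Proposition 2.39]{DMSS}. Each residue vertex $\R$ has a \emph{color} $\lambda_i(\R)$, and each $\T\in\W_i$ has exactly one neighbor of each color.

\begin{definition}
Let $\T\in\W_i$.
\begin{enumerate}
\item The \emph{local action} $\sigma(g,\T)\in\Sym(\Omega_i)$ of $g\in\Aut(\Delta)$ sends $\lambda_i(\R)$ to $\lambda_i(g\R)$ for each neighbor $\R$ of $\T$. This is the usual local action at every $i$-panel of $\T$.
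\item For \emph{local data} $\F=(F_i)$ with $F_i\leq\Sym(\Omega_i)$, the \emph{universal group} $\U(\F)=\U_\Delta(\F)$ consists of the automorphisms whose local actions all lie in the groups $F_i$. If all $F_i$ are trivial, we write $\U(\one)$.
\item For a chamber $c$, let $\xi(c,\T)\in\Omega_i$ be the color of the neighbor of $\T$ on the path from $\T$ to $\R_i(c)$. The sets $X(\T,x)=\{c\mid\xi(c,\T)=x\}$ are the \emph{wings} of $\T$, or \emph{$i$-wings}. We put $X_i(c)=X(\T_i(c),\lambda_i(c))$.
\end{enumerate}
\end{definition}

The definitions give $\sigma(gh,\T)=\sigma(g,h\T)\sigma(h,\T)$, as well as
\begin{gather}
\xi(gc,g\T)=\sigma(g,\T)\,\xi(c,\T),\qquad \xi(c,\T_i(c))=\lambda_i(c),\label{eq:xi}\\
\xi(c,\T)=\xi(d,\T)\quad\text{if $c\sim_jd$ and $\T\neq\T_j(c)$.}\label{eq:step}
\end{gather}

\begin{definition}
A \emph{portrait} is a family $(s_\T)_{\T\in\W}$, with $s_\T\in\Sym(\Omega_i)$ for $\T\in\W_i$, such that $s_\T x=s_{\T'}x$ whenever $\T,\T'\in\W_i$ have a common neighbor of color $x$.
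\end{definition}

The local actions of an automorphism form a portrait. The definition involves no interaction between different types, and this makes the converse useful.

\begin{proposition}\label{prop:portrait}
Let $(s_\T)$ be a portrait, and let $c,c'$ be chambers with $\lambda_i(c')=s_{\T_i(c)}\lambda_i(c)$ for all $i$. Then a unique $g\in\Aut(\Delta)$ has this portrait and maps $c$ to $c'$.
\end{proposition}
\begin{proof}
The formula $\mu_i(d)=s_{\T_i(d)}\lambda_i(d)$ defines a legal coloring. By Lemma~\ref{lem:lift}(ii), there are morphisms $g,h$ with $\lambda g=\mu$, $gc=c'$, $\mu h=\lambda$ and $hc'=c$. By Lemma~\ref{lem:lift}(i), they are unique and mutually inverse.
\end{proof}

\begin{lemma}\label{lem:free}
\begin{enumerate}
\item If all $F_i$ are free, then each $g\in\U(\F)$ has constant local action on each $\W_i$, and $\U(\F)$ acts freely on $\Delta$.
\item If $m_{ij}=\infty$ and $q_i,q_j\geq2$ for some $i,j$, then $\U(\one)$ maps onto $\Z$.
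\end{enumerate}
\end{lemma}
\begin{proof}
(i) Two elements of $F_i$ that agree at a point are equal, and $\Gamma_i$ is connected. An element fixing a chamber therefore has trivial portrait.

(ii) In the model, $\U(\one)$ is $\ker\lambda$ acting by left multiplication. It retracts onto the kernel of $\Omega_i*\Omega_j\to\Omega_i\times\Omega_j$, which is a nontrivial free group.
\end{proof}

\standing{In the rest of the paper, the diagram is connected, $|I|\geq2$, and $\Delta$ is a colored building with $q_i\geq2$ for all $i$. The $q_i$ may be infinite.}

We identify a half-tree of $\Gamma_i$ with the union of its residue vertices. The wings of $\T$ are then the half-trees at $\T$, and they are gallery-connected. The projection onto an $i$-panel of $\T$ is constant on every panel other than the $i$-panels of $\T$ \cite[Lemma 2.5 and Proposition 2.8]{Cap}, hence on every wing of $\T$. So our wings are those of \cite{Cap}: we have $d\notin X_i(c)$ if and only if some minimal gallery from $c$ to $d$ starts with type $i$.

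\begin{lemma}\label{lem:wings}
Let $c\in\Delta$.
\begin{enumerate}
\item If $m_{ij}=\infty$, then $X_i(c)\cup X_j(c)=\Delta$.
\item For each $\T\in\W$ there is a type $j$ such that $\T=\T_j(c)$ or $\T\cap X_j(c)=\emptyset$.
\item Every vertex of every $\Gamma_i$ has at least two neighbors.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) No element of the Coxeter group has both a reduced expression starting with $i$ and one starting with $j$.

(ii) If $c\in\T$, take the type of $\T$. Otherwise, let $j$ be the first type on a minimal gallery from $c$ to its projection on $\T$. By the gate property \cite[Proposition 5.34]{AB}, this gallery extends to a minimal gallery to any chamber of $\T$.

(iii) Tree-walls have $q_i$ neighbors. If $m_{ij}=\infty$, then $\lambda_j$ is constant on each $i$-tree-wall but on no residue vertex of $\Gamma_i$.
\end{proof}

%------------------------------------------------------------------------

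\section{Compressing actions on right-angled buildings}\label{sec:compress}

The goal of this section is Proposition~\ref{prop:criterion}. The argument is a standard one for micro-supported actions; compare \cite[Section 6.2]{CRWi}, \cite[Section 4]{LB18} and \cite{GR}. We give the details because $\Delta$ need not be thick or locally finite.

\standing{In this section, $q_k\geq3$ for at least one type $k$.}

\begin{definition}
A set of chambers is \emph{small} if it is contained in a wing. A group $L\leq\Aut(\Delta)$ is \emph{compressing} if for each small set $S$ and each wing $Y$, there is an $l\in L$ with $lS\subseteq Y$. The \emph{support} of an automorphism is the set of chambers that it moves.
\end{definition}

By Lemma~\ref{lem:wings}(i), a set is small if and only if its complement contains a wing.

\begin{lemma}\label{lem:small}
\begin{enumerate}
\item Every wing contains, and is contained in, a wing of any given type.
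\item Given wings $Y$ and $Y'$, possibly equal, there are disjoint wings $Z\subseteq Y$ and $Z'\subseteq Y'$.
\item For each automorphism $g\neq1$, there is a wing $Z$ with $gZ\cap Z=\emptyset$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) If $m_{ij}=\infty$ and $c\sim_jd$ with $c\neq d$, then $X_j(d)\subseteq\Delta\setminus X_j(c)\subseteq X_i(c)$. Either of $c$ and $d$ can be prescribed, and the diagram is connected.

(ii) By Lemma~\ref{lem:wings}(iii), every half-tree of $\Gamma_i$ contains an $i$-wing, and every $k$-wing contains two disjoint $k$-wings. By (i), every half-tree of every $\Gamma_i$ therefore has at least two ends. Shrink $Y$ and $Y'$ to have the same type, choose distinct ends in them, and take $Z$ and $Z'$ far enough out towards these ends.

(iii) If $gc\neq c$, then $gc\notin X_i(c)$ for some $i$, so $g$ acts nontrivially and without inversion on $\Gamma_i$. If $g$ fixes a vertex, take an edge that is moved but has a fixed endpoint. Otherwise, take an edge leaving the axis of $g$; it exists because $\Gamma_i$ is not a line. In both cases, the half-tree behind this edge is disjoint from its image.
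\end{proof}

\begin{lemma}\label{lem:compress}
\begin{enumerate}
\item The group $\U(\one)$ is compressing.
\item A nontrivial group $H\leq\Aut(\Delta)$ normalized by a compressing group $L$ is compressing.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By Lemma~\ref{lem:small}(i), it suffices to map a wing $X_k(c)$ into a given $k$-wing $Y$. Root $\Gamma_k$ at the tree-wall of $Y$, and let $m_{jk}=\infty$. By (B1), a residue vertex of $Y$ at distance three from the root has a neighbor $\T$ with $\lambda_j(\T)\neq\lambda_j(c)$. As $q_k\geq3$, the vertex $\T$ has a child $\R$ whose color is not $\lambda_k(c)$. By (B1) again, some $d\in\R$ has $\lambda_i(d)=\lambda_i(c)$ for all $i\neq k$. Then $\T_k(d)\neq\T$, so $\T_k(d)$ is a child of $\R$. Let $c'\sim_kd$ have color $\lambda(c)$. Then $\R_k(c')$ is a child of $\T_k(d)$, so $X_k(c')\subseteq Y$. By Proposition~\ref{prop:portrait}, an element of $\U(\one)$ maps $c$ to $c'$.

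(ii) Choose $h\in H$ and a wing $Z$ with $hZ\cap Z=\emptyset$. For any wing $X$, take $l\in L$ with $l(\Delta\setminus X)\subseteq Z$. Then $h_X=l^{-1}hl\in H$ maps $\Delta\setminus X$ into $X$. Given a small set $S$ and a wing $Y$, choose disjoint wings $X\subseteq\Delta\setminus S$ and $X'\subseteq Y$. Then $h_{X'}h_XS\subseteq Y$.
\end{proof}

\begin{proposition}\label{prop:criterion}
Let $L\leq\Aut(\Delta)$ be compressing and generated by elements of small support. Then $[L,L]$ is an infinite simple group, contained in every nontrivial subgroup $H\leq\Aut(\Delta)$ normalized by $L$.
\end{proposition}
\begin{proof}
Let $a,b\in L$ have small support. Since $H$ is compressing, there is an $h\in H$ such that $hah^{-1}$ and $b$ have disjoint supports. So $a$ and $b$ commute in $HL/H$, and $[L,L]\leq H$.

Next, choose disjoint wings $Y_1,Y_2$ inside a wing. A compressing group maps a wing properly into itself, so it is infinite. Hence, after conjugation, we find $1\neq a\in L$ supported in $Y_1$. If $l\in L$ and $lY_1\subseteq Y_2$, then $lal^{-1}a^{-1}$ is a nontrivial element of $N=[L,L]$ of small support. The elements of small support in $N$ thus generate a nontrivial subgroup normalized by $L$, which must be $N$. Moreover, $N$ is compressing. Everything proved so far therefore applies to $N$ as well. In particular $[N,N]\neq1$, so $[N,N]=N$ by the first paragraph, and every nontrivial normal subgroup of $N$ contains $[N,N]$.
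\end{proof}

%------------------------------------------------------------------------

\section{Restricted universal groups with singular tree-walls}\label{sec:def}

\begin{definition}
Let $\F$ and $\Fa$ be local data with $F_i\leq\acute F_i$ for all $i$. A tree-wall $\T\in\W_i$ is \emph{singular} for $g$ if $\sigma(g,\T)\notin F_i$. We define the group
\[ \Gw(\F,\Fa)=\{g\in\U(\Fa)\mid g\text{ has finitely many singular tree-walls}\}. \]
The group $\G(\F,\Fa)$ of \cite{BDM} is defined in the same way, with panels in place of tree-walls.
\end{definition}

\begin{lemma}\label{lem:compare}
Put $F_i'=F_i$ if $i$ is a rung type or some $q_j$ with $j\in i^\perp$ is infinite, and $F_i'=\acute F_i$ otherwise. Then $\G(\F,\Fa)=\Gw(\F,\F')$.
\end{lemma}
\begin{proof}
An $i$-tree-wall contains $|\Delta_{i^\perp}|$ panels of type $i$, all with the same local action. This number is infinite precisely in the first case.
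\end{proof}

We will build portraits from partial data as follows; compare \cite[Section 3]{LB}.

\begin{lemma}\label{lem:extend}
Let $\Theta$ be a subtree of $\Gamma_i$ consisting of some tree-walls and all their neighbors. Let $s_\T$, for $\T\in\Theta$, satisfy the portrait condition. For each residue vertex $\R\in\Theta$ with a neighbor outside $\Theta$, let $f_\R\in F_i$ agree on $\lambda_i(\R)$ with the adjacent $s_\T$. For $\T\notin\Theta$, put $s_\T=f_\R$, where $\R$ is the vertex of $\Theta$ nearest to $\T$. Then the portrait condition holds on all of $\Gamma_i$.
\end{lemma}
\begin{proof}
It holds at the residue vertices in $\Theta$ by assumption. At any other residue vertex, all neighbors carry the same permutation.
\end{proof}

The next result also disposes of the exceptional case in \cite[Proposition 4.9]{BDM}.

\begin{proposition}\label{prop:orbits}
Let $\acute F_i^\circ$ be the subgroup of $\acute F_i$ stabilizing every $F_i$-orbit. Then either $\Gw(\F,\Fa)=\Gw(\F,\Fa^\circ)$, or $\Gw(\F,\Fa)$ maps onto $\Z$. In the second case, the group is not virtually simple.
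\end{proposition}
\begin{proof}
Call a residue vertex $\R$ of $\Gamma_i$ \emph{defective} for $g\in\Gw(\F,\Fa)$ if $\lambda_i(g\R)\notin F_i\lambda_i(\R)$. All neighbors of such a vertex are singular. It has at least two neighbors, and any two of them determine it, so $g$ has finitely many defective vertices. Hence, for each $F_i$-orbit $O$ with indicator function $1_O$, the finite sum
\[ \chi_O(g)=\sum_\R\bigl(1_O(\lambda_i(g\R))-1_O(\lambda_i(\R))\bigr) \]
defines a homomorphism to $\Z$.

If the first alternative fails, some $g$ has defective vertices in some $\Gamma_i$. Together with their neighbors they span a finite forest, whose leaves are tree-walls. The local action $f$ of $g$ at a leaf moves exactly one color $x$ out of its $F_i$-orbit $O$. Let $\R$ be the defective neighbor of that leaf; it has color $x$ and finitely many neighbors. Put $f$ at all these neighbors, extend from the ball of radius two around $\R$ by Lemma~\ref{lem:extend}, and use the identity for the other types. An automorphism $h$ with this portrait lies in $\Gw(\F,\Fa)$ and has $\R$ as its only defective vertex, so $\chi_O(h)=-1$.
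\end{proof}

\standing{From here on, $F_i$ and $\acute F_i$ have the same orbits, and $\G=\Gw(\F,\Fa)$. In Sections~\ref{sec:perm} and~\ref{sec:monolith}, we also assume that some $\acute F_k$ is not free. Then $q_k\geq3$, so Section~\ref{sec:compress} applies.}

Equality of the orbits means that
\begin{equation}\label{eq:factor}
\acute F_i=F_i\cdot(\acute F_i)_x\qquad\text{for all }x\in\Omega_i .
\end{equation}

%------------------------------------------------------------------------

\section{Permutational properties}\label{sec:perm}

We now study the normal subgroup $\G^+$ generated by the chamber stabilizers $\G_c$.

\begin{lemma}\label{lem:sameorbits}
For each chamber $c$, we have $\G=\U(\F)\,\G_c$, and hence $\G^+=(\U(\F)\cap\G^+)\,\G_c$.
\end{lemma}
\begin{proof}
For $g\in\G$, choose $f_i\in F_i$ with $f_i\lambda_i(c)=\lambda_i(gc)$. Proposition~\ref{prop:portrait} gives an automorphism with constant local actions $f_i$ that maps $c$ to $gc$.
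\end{proof}

\begin{proposition}\label{prop:fragment}
Every $g\in\G_c$ is a product of $|I|$ elements of $\G_c$ of small support. In particular, $\G^+$ is generated by the elements of $\G$ of small support.
\end{proposition}
\begin{proof}
A \emph{branch} is a component of $\Gamma_i\setminus\{\R_i(c)\}$ for some $i$, and its \emph{top} is its vertex adjacent to $\R_i(c)$. For $j\in I$, let $\B_j\subseteq\W$ be the set of tree-walls, of any type, lying in a branch whose top equals $\T_j(c)$ or is disjoint from $X_j(c)$. The sets $\B_j$ are $\G_c$-invariant, and they cover $\W$ by Lemma~\ref{lem:wings}(ii).

The local action of $g$ at a top of type $i$ fixes $\lambda_i(c)$. So if we replace the local actions of $g$ outside $\B_j$ by the identity, we obtain the portrait of an element $g_j\in\G_c$. We claim that $g_j$ fixes $X_j(c)$ pointwise. By Lemma~\ref{lem:lift}(i), it suffices to show $\lambda_i(g_jd)=\lambda_i(d)$ for all $d\in X_j(c)$ and $i\in I$. This is clear if $\R_i(d)=\R_i(c)$. Otherwise, $\R_i(d)$ and $\T_i(d)$ lie in one branch, whose top $\T$ satisfies $\xi(c,\T)\neq\xi(d,\T)$. Thus $\T\neq\T_j(c)$, and by \eqref{eq:step} a gallery from $c$ to $d$ inside $X_j(c)$ meets $\T$. So $\T_i(d)\notin\B_j$, which proves the claim.

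We have
\begin{equation}\label{eq:divide}
\sigma(gh^{-1},h\T)=\sigma(g,\T)\,\sigma(h,\T)^{-1}
\end{equation}
for every automorphism $h$. Hence the portrait of $gg_j^{-1}$ is trivial on $\B_j$, and on every $\B_l$ on which that of $g$ is trivial. Repeating this for each $j$ in turn, we reach the identity. Finally, an element of small support fixes a chamber.
\end{proof}

The second generating set is modeled on \cite[Section 3]{LB} and \cite[Proposition 5.6]{BDM}.

\begin{definition}
For $\T\in\W$, let $K_\T$ be the group generated by all elements of $\G$ that fix a wing of $\T$ pointwise and have no singular tree-wall other than $\T$.
\end{definition}

\begin{lemma}\label{lem:K}
Let $\T\in\W_i$.
\begin{enumerate}
\item For each $f\in(\acute F_i)_x$, some $k\in K_\T$ fixes $X(\T,x)$ pointwise and has $\sigma(k,\T)=f$.
\item The elements of $K_\T$ stabilize every $i$-panel of $\T$ and have no singular tree-wall other than $\T$. The map $\sigma(\cdot,\T)$ is a homomorphism from $K_\T$ onto $\acute F_i^+$.
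\item $\G^+$ is generated by $\U(\F)^+$ and the groups $K_{\T'}$ with $\T'\in\W$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Apply Lemma~\ref{lem:extend} to $\T$ and its neighbors, with $s_\T=f$ and with $f_\R=1$ for the neighbor of color $x$. Use the identity for the other types. The automorphism with this portrait that fixes a given chamber of $X(\T,x)$ preserves all colors on that wing, so it fixes the wing pointwise.

(ii) Every $i$-panel of $\T$ meets every wing of $\T$, so it is stabilized by the generators. The rest follows from (i) and the composition rule for local actions.

(iii) Let $g\in\G_c$. If $g$ has no singular tree-wall, then $g\in\U(\F)^+$. Otherwise, let $\T'\in\W_j$ be singular, and put $x=\xi(c,\T')$. By \eqref{eq:factor}, $\sigma(g,\T')\in F_jf$ with $f\in(\acute F_j)_x$. Take $k\in K_{\T'}$ as in (i). Then $gk^{-1}\in\G_c$ has one singular tree-wall fewer than $g$, by \eqref{eq:divide}, and we conclude by induction.
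\end{proof}

Next, we identify the orbit space of $\G^+$ with a building. For $\F=\Fa$, compare \cite[Section 3]{CDM}.

\begin{definition}
Let $\bar\Omega_i$ be the set of $\acute F_i^+$-orbits on $\Omega_i$, and write $\bar x$ for the orbit of $x$. The group $\bar F_i=\acute F_i/\acute F_i^+$ acts freely on $\bar\Omega_i$. Let $(\bar\Delta,\bar\lambda)$ be the colored building of type $M$ with color sets $\bar\Omega_i$, let $\bar\W=\bigsqcup_i\bar\W_i$ be its set of tree-walls, and put $\bar\U=\U_{\bar\Delta}((\bar F_i)_{i\in I})$. Using Lemma~\ref{lem:lift}(ii), we fix a morphism $\pi\colon\Delta\to\bar\Delta$ with $\bar\lambda_i(\pi c)=\overline{\lambda_i(c)}$. We also fix a chamber $c_0\in\Delta$.
\end{definition}

The map $\pi$ sends panels onto panels, and hence residues onto residues of the same type. In particular, it is surjective and induces maps $\W_i\to\bar\W_i$.

\begin{proposition}\label{prop:bar}
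\begin{enumerate}
\item There is a surjective homomorphism $\G\to\bar\U\colon g\mapsto\bar g$ with $\bar g\pi=\pi g$. The constant local action of $\bar g$ on $\bar\W_i$ is $\sigma(g,\T)\acute F_i^+$, for any $\T\in\W_i$.
\item Its kernel is $\G^+$, and the $\G^+$-orbits on $\Delta$ are the fibers of $\pi$.
\item $\U(\F)\cap\G^+$ is transitive on each fiber of $\W_i\to\bar\W_i$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) As in Lemma~\ref{lem:free}(i), the coset $\sigma(g,\T)\acute F_i^+$ does not depend on $\T\in\W_i$. Let $\bar g$ have these constant local actions and map $\pi c_0$ to $\pi gc_0$. Then $\bar g\pi=\pi g$ by Lemma~\ref{lem:lift}(i), so $g\mapsto\bar g$ is a homomorphism. Given $u\in\bar\U$, choose $c$ with $\pi c=u\pi c_0$. Then $\lambda_i(c)\in F_i\lambda_i(c_0)$ for all $i$, so $c=gc_0$ for some $g\in\U(\F)$. Since $\bar\U$ acts freely, $\bar g=u$.

(ii) Freeness also shows that $\G^+$ lies in the kernel, so it preserves each fiber of $\pi$. By Lemma~\ref{lem:K}(ii), two chambers of one panel with the same image lie in the same $\G^+$-orbit. By induction on the length, two lifts of a gallery of $\bar\Delta$ that start in the same orbit therefore end in the same orbit. An elementary closed gallery of $\bar\Delta$ has a closed lift at every chamber $c$ above its origin: lift the colors by sections $\bar\Omega_i\to\Omega_i$ through $\lambda_i(c)$, and use (B1). By (B2), every lift of a closed gallery thus starts and ends in the same orbit. If $\pi c=\pi d$, then any gallery from $c$ to $d$ is such a lift. So the fibers are the orbits, and the kernel is $\G^+\G_c=\G^+$.

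(iii) Two tree-walls with the same image contain chambers with the same image. Now apply (ii) and Lemma~\ref{lem:sameorbits}.
\end{proof}

%------------------------------------------------------------------------

\section{The monolith and its quotient}\label{sec:monolith}

The \emph{monolith} of a group is its smallest nontrivial normal subgroup, if there is one. The infinite product in the next proof is the device of Tits \cite{Tits}. It can only be applied to elements without singularities.

\begin{proposition}\label{prop:monolith}
The group $N=[\G^+,\G^+]$ is infinite and simple, and it is the monolith of $\G$. It contains $\U(\F)^+$.
\end{proposition}
\begin{proof}
The group $\G^+$ is nontrivial by Lemma~\ref{lem:K}(i) and is normalized by $\U(\one)$, so it is compressing by Lemma~\ref{lem:compress}. The first assertion now follows from Propositions~\ref{prop:fragment} and~\ref{prop:criterion}.

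For the second, we may assume $\U(\F)^+\neq1$. This group is then compressing, and by Proposition~\ref{prop:fragment}, applied with $\Fa=\F$, it is generated by elements of small support. Let $b$ be such an element. Choose disjoint wings $Y_1,Y_2$ inside a wing $Z$, and $u\in\U(\F)^+$ with $uZ\subseteq Y_2$. After conjugating $b$ by an element of $\U(\one)$, we may assume that it is supported in $Y_1$.

The wings $u^nZ$, for $n\geq0$, decrease strictly, so they belong to distinct tree-walls. By \eqref{eq:step}, a given panel meets both $u^nZ$ and its complement for at most one $n$. Since $u^nY_1\subseteq u^nZ\setminus u^{n+1}Z$, the sets $u^nY_1$ are disjoint, and each panel meets at most two of them. So the permutation
\[ h=\prod_{n\geq0}u^nbu^{-n} \]
agrees on each panel with a finite subproduct, and similarly for $h^{-1}$. Thus $h\in\U(\F)$. As $h$ is supported in $Z$, it lies in $\U(\F)^+$, and $b=huh^{-1}u^{-1}\in N$.
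\end{proof}

We now define the group that will turn out to be $\G/N$. The subgroup $D_i=[\acute F_i^+,\acute F_i^+]F_i^+$ is normalized by $F_i$ and by $\acute F_i^+$, so it is normal in $\acute F_i$ by \eqref{eq:factor}. Put
\[ E_i=\acute F_i/D_i\qquad\text{and}\qquad A_i=\acute F_i^+/D_i . \]
Then $A_i$ is abelian and $E_i/A_i=\bar F_i$. In formulas with values in $E_i$, we read local actions modulo $D_i$.

The point stabilizers of $F_i$ lie in $D_i$. Working orbit by orbit, we can therefore choose a map $t_i\colon\Omega_i\to E_i$ with
\begin{equation}\label{eq:t}
t_i(fx)=f\,t_i(x)\qquad\text{for all }f\in F_i\text{ and }x\in\Omega_i .
\end{equation}
By \eqref{eq:factor}, this identity holds modulo $A_i$ for all $f\in\acute F_i$. So $t_i$ induces an $\bar F_i$-equivariant map $\bar t_i\colon\bar\Omega_i\to\bar F_i$. For each $\omega\in\bar\W_i$, choose a lift $\kappa_\omega\in E_i$ of $\bar t_i(\xi(\pi c_0,\omega))$.

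\begin{definition}\label{def:Q}
Let $Q$ be the set of pairs $(u,(e_\omega)_{\omega\in\bar\W})$ with $u\in\bar\U$ such that
\begin{enumerate}[label={\rm (\alph*)}]
\item for all $i$ and all $\omega\in\bar\W_i$, the element $e_\omega\in E_i$ is a lift of $\sigma(u,\omega)\in\bar F_i$;
\item $e_\omega=\kappa_{u\omega}\kappa_\omega^{-1}$ for all but finitely many $\omega$.
\end{enumerate}
This is a group under $(u,e)(u',e')=(uu',(e_{u'\omega}e'_\omega)_\omega)$. The kernel of the projection $Q\to\bar\U$ is $A=\bigoplus_i\bigoplus_{\omega\in\bar\W_i}A_i$.
\end{definition}

To map $\G$ to $Q$, we would like to multiply the local actions of $g$ at all tree-walls above $\omega$, but infinitely many of them can be nontrivial in $E_i$. We will divide each of them by an element of $F_i$ that acts in the same way in the direction of a base chamber. The next lemma provides a correction term that removes the dependence on that chamber.

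\begin{lemma}\label{lem:kappa}
For each $\omega\in\bar\W_i$, there is a map $\kappa(\cdot,\omega)\colon\Delta\to E_i$ with $\kappa(c_0,\omega)=\kappa_\omega$ such that, whenever $c\sim_jd$,
\begin{equation}\label{eq:kappa}
\kappa(d,\omega)=\begin{cases}\kappa(c,\omega)\,t_i(\lambda_i(c))^{-1}\,t_i(\lambda_i(d))&\text{if $j=i$ and $\pi\T_i(c)=\omega$,}\\ \kappa(c,\omega)&\text{otherwise.}\end{cases}
\end{equation}
Moreover, $\kappa(c,\omega)$ is a lift of $\bar t_i(\xi(\pi c,\omega))$ for every $c$.
\end{lemma}
\begin{proof}
By (B2), it suffices to check that the rule is consistent along elementary closed galleries. This is trivial if type $i$ does not occur. Otherwise the gallery lies in one $i$-tree-wall and $\lambda_i$ changes only at its steps of type $i$, so the factors are all trivial or their product telescopes. The last assertion holds at $c_0$, and it is preserved by each step, by \eqref{eq:xi} and \eqref{eq:step} in $\bar\Delta$.
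\end{proof}

For $g\in\G$, $c\in\Delta$, $\T\in\W_i$ and $\omega\in\bar\W_i$, put
\begin{align*}
\beta(g,c,\T)&=t_i(x)\,t_i(\sigma x)^{-1}\,\sigma,\qquad\text{where }x=\xi(c,\T)\text{ and }\sigma=\sigma(g,\T),\\
\theta(g,c,\omega)&=\kappa(gc,\bar g\omega)\,\kappa(c,\omega)^{-1}.
\end{align*}
By \eqref{eq:t} and the sentence following it, $\beta(g,c,\T)$ lies in $A_i$ and is trivial unless $\T$ is singular. By Lemma~\ref{lem:kappa}, \eqref{eq:xi} and the equivariance of $\bar t_i$, the element $\theta(g,c,\omega)$ is a lift of $\sigma(\bar g,\omega)$.

\begin{proposition}\label{prop:Phi}
The element
\[ e(g,\omega)=\theta(g,c,\omega)\prod_{\T\in\W_i,\ \pi\T=\omega}\beta(g,c,\T)\ \in E_i \]
does not depend on $c$. The map $\Phi\colon g\mapsto(\bar g,(e(g,\omega))_\omega)$ is a homomorphism $\G\to Q$.
\end{proposition}
\begin{proof}
We first let $c$ vary in a $j$-panel, and put $\T_0=\T_j(c)$. By \eqref{eq:step}, the factors $\beta(g,c,\T)$ with $\T\neq\T_0$ do not change. If $\pi\T_0\neq\omega$, then $\pi g\T_0\neq\bar g\omega$, so $\theta$ does not change either. Suppose that $\pi\T_0=\omega$, so that $j=i$, and put $x=\lambda_i(c)$ and $\sigma=\sigma(g,\T_0)$. By Lemma~\ref{lem:kappa},
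\[ \kappa(c,\omega)=a\,t_i(x)\qquad\text{and}\qquad\kappa(gc,\bar g\omega)=a'\,t_i(\sigma x), \]
where $a,a'\in A_i$ are the same for all $c$ in the panel. Since $a$ commutes with $\beta(g,c,\T_0)$,
\[ \theta(g,c,\omega)\,\beta(g,c,\T_0)=a'\,t_i(\sigma x)\,t_i(x)^{-1}\,\beta(g,c,\T_0)\,a^{-1}=a'\sigma a^{-1}, \]
which does not involve $x$. As $\Delta$ is connected, $e(g,\omega)$ is independent of $c$.

Condition (a) of Definition~\ref{def:Q} has already been checked. For (b), take $c=c_0$. Only finitely many $\omega$ lie below a singular tree-wall. Applying \eqref{eq:kappa} along a gallery from $c_0$ to $gc_0$ shows that $\kappa(gc_0,\bar g\omega)=\kappa_{\bar g\omega}$ for all but finitely many $\omega$. So $\Phi(g)\in Q$.

Finally, let $g,h\in\G$. Compute $e(h,\omega)=\theta_hB_h$ at the chamber $c$, and $e(g,\bar h\omega)=\theta_gB_g$ at the chamber $hc$, where $B_h,B_g\in A_i$ are the products of the factors $\beta$. Clearly $\theta(gh,c,\omega)=\theta_g\theta_h$. By \eqref{eq:xi},
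\[ \beta(gh,c,\T)=\beta(h,c,\T)\cdot\sigma(h,\T)^{-1}\,\beta(g,hc,h\T)\,\sigma(h,\T). \]
The elements $\sigma(h,\T)$ and $\theta_h$ agree modulo the abelian group $A_i$, so they act on it in the same way by conjugation. Moreover, $h$ maps the tree-walls above $\omega$ bijectively to those above $\bar h\omega$. Hence
\[ e(gh,\omega)=\theta_g\theta_h\cdot(\theta_h^{-1}B_g\theta_h)\,B_h=e(g,\bar h\omega)\,e(h,\omega).\qedhere \]
\end{proof}

\begin{theorem}\label{thm:quotient}
The homomorphism $\Phi\colon\G\to Q$ is surjective with kernel $N$, and it maps $\G^+$ onto $A$. In particular, $\G/N$ is an extension of $\bar\U$ with kernel $A$, and the nontrivial normal subgroups of $\G$ are precisely the preimages of the normal subgroups of $Q$.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:bar}, the composition $\G\to Q\to\bar\U$ is surjective with kernel $\G^+$. Since $A$ is abelian, $\Phi$ induces a homomorphism $\G^+/N\to A$, and it suffices to show that this is bijective. For $\T\in\W_i$, let $C_\T$ be the image of $K_\T$ in the abelian group $\G^+/N$.

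We claim that $\Phi$ maps $C_\T$ isomorphically onto the summand $A_i$ indexed by $\pi\T$. Let $k$ be one of the defining generators of $K_\T$, and compute $\Phi(k)$ at a chamber $c$ of the wing that it fixes. Then all $\theta(k,c,\omega)$ are trivial, and the only factor $\beta$ that can be nontrivial is $\beta(k,c,\T)=\sigma(k,\T)$. So for every $k\in K_\T$, the element $\Phi(k)$ has entry $\sigma(k,\T)D_i$ at $\pi\T$ and trivial entries elsewhere. By Lemma~\ref{lem:K}(ii), the image is the whole summand.

For injectivity, note that an element of $K_\T$ whose local action at $\T$ lies in a point stabilizer of $F_i$ belongs to $\U(\F)$ and fixes a chamber. By Proposition~\ref{prop:monolith}, it lies in $N$. So $K_\T\cap N$ contains the kernel of $\sigma(\cdot,\T)$, and its image under $\sigma(\cdot,\T)$ contains $F_i^+$. This image also contains $[\acute F_i^+,\acute F_i^+]$, because $[K_\T,K_\T]\leq N$. Hence every $k\in K_\T$ with $\sigma(k,\T)\in D_i$ lies in $N$, and the claim follows.

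If $u\in\U(\F)\cap\G^+$, then $uK_\T u^{-1}=K_{u\T}$, so $C_\T=C_{u\T}$. By Proposition~\ref{prop:bar}(iii), $C_\T$ therefore depends only on $\pi\T$. By Lemma~\ref{lem:K}(iii) and Proposition~\ref{prop:monolith}, these subgroups generate $\G^+/N$. The abelian group $\G^+/N$ is thus generated by one subgroup for each summand of $A$, mapping isomorphically onto that summand. So $\G^+/N\to A$ is an isomorphism.
\end{proof}

%------------------------------------------------------------------------

\section{Simplicity}\label{sec:simple}

It remains to decide when $Q$ is finite or trivial. We no longer exclude the case that all $\acute F_i$ are free. Note that $\acute F_i^+$ is transitive if and only if $\acute F_i$ is transitive and generated by point stabilizers.

\begin{theorem}\label{thm:main}
Let $\Delta$ be an irreducible semiregular right-angled building over a finite set $I$ with $|I|\geq2$. Let $F_i\leq\acute F_i$ have the same orbits, and let $\G=\Gw(\F,\Fa)$. Put $J=\{i\mid\acute F_i^+\text{ is intransitive}\}$ and
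\[ n_i=\prod_{j\,:\,m_{ij}=\infty}|\bar\Omega_j|,\qquad\nu=\prod_{i\in I}|\bar F_i|\cdot|A_i|^{n_i}. \]
\begin{enumerate}
\item $\G$ is virtually simple if and only if $I\setminus J$ is a vertex cover and $\nu$ is finite. In that case, $N$ is the only simple subgroup of finite index, its index is $\nu$, and
\[ \G/N\cong\Bigl(\prod_{i\notin J}A_i^{\,n_i}\Bigr)\rtimes\prod_{j\in J}E_j , \]
where the groups $E_j$ permute the copies of $A_i$ through their action on the index set $\prod_{m_{ij}=\infty}\bar\Omega_j$.
\item $\G$ is simple if and only if $\acute F_i=[\acute F_i^+,\acute F_i^+]F_i^+$ for all $i$ and the types $i$ with transitive $\acute F_i$ form a vertex cover.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) The group $\G$ is infinite by Lemma~\ref{lem:free}(ii). So a simple subgroup $S$ of finite index equals its normal core, and is normal.

Suppose first that all $\acute F_i$ are free. Then $J=I$, so we have to show that no such $S$ exists. By \eqref{eq:factor} we have $\G=\U(\F)$, and by Lemma~\ref{lem:free}, $\U(\one)$ is a normal subgroup that maps onto $\Z$. It would meet $S$ nontrivially, and hence contain $S$ with finite index. Then $S$ would map onto $\Z$, which is absurd.

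Now suppose that some $\acute F_i$ is not free. By Proposition~\ref{prop:monolith}, $S$ can only be $N$, so by Theorem~\ref{thm:quotient}, $\G$ is virtually simple if and only if $Q$ is finite. If $J$ contains an edge of the diagram, then $\bar\U$ is infinite by Lemma~\ref{lem:free}(ii). If it does not, then the model shows that $\bar\Delta=\prod_i\bar\Omega_i$. Consequently
\[ \bar\U=\prod_i\bar F_i\qquad\text{and}\qquad\bar\W_i=\prod_{j\,:\,m_{ij}=\infty}\bar\Omega_j . \]
So $Q$ is finite exactly when $\nu$ is, and then $|Q|=\nu$. For $j\in J$, the set $\bar\W_j$ is a single point, and the entry at this point determines the $j$th coordinate of $u\in\bar\U$. For $i\notin J$, we have $E_i=A_i$. This gives the semidirect product.

(ii) By (i), $\G$ is simple if and only if $I\setminus J$ is a vertex cover and $\nu=1$. The latter means that $\acute F_i=\acute F_i^+=D_i$ for all $i$.
\end{proof}

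By Lemma~\ref{lem:compare}, this settles the same questions for every group $\G(\F,\Fa)$.

\begin{remark}\label{rem:correction}
Our results differ from \cite{BDM} in two places.
\begin{enumerate}
\item Take $|I|=2$ and $\F=\Fa=(\Sym(3),C_3)$, so that $\Delta$ is the set of edges of the trivalent tree. The hypotheses of \cite[Theorem 7.25]{BDM} hold, and $C_3$ is not generated by point stabilizers. Yet $\G$ has a simple subgroup of index $3$. To see this directly, write $\G$ as the amalgam of two vertex stabilizers over an edge stabilizer. Killing the latter leaves $\G/\G^+\cong1*C_3$, and $\G^+$ is simple by Tits' theorem \cite{Tits}. The step that fails is the implication (b)$\,\Rightarrow\,$(c) of \cite[Proposition 7.24]{BDM}.
\item In \cite[Proposition 7.22]{BDM}, the monolith is said to be generated by the tree-wall fixators. Since every wing contains a tree-wall, these generate $\G^+$, by Proposition~\ref{prop:fragment}. This is the monolith only if all $A_i$ are trivial.
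\end{enumerate}
\end{remark}

Since thin panels are allowed, Le Boudec's original groups are a special case.

\begin{corollary}\label{cor:trees}
Let $F\leq F'\leq\Sym(\Omega)$ have the same orbits, with $3\leq|\Omega|<\infty$. Then $G(F,F')$ is virtually simple if and only if $F'$ is transitive and generated by point stabilizers. In that case, the quotient by the simple subgroup is
\[ \bigl(F'/[F',F']F^+\bigr)\wr C_2 . \]
The type-preserving subgroup of $G(F,F')$ is simple if and only if, in addition, $F'=[F',F']F^+$.
\end{corollary}
\begin{proof}
The incident vertex--edge pairs of the tree form a building of rank two, with the vertices as $1$-panels and the edges as $2$-panels. Let $\lambda_1$ be the color of the edge and $\lambda_2$ the parity of the vertex. Then $G(F,F')=\Gw((F,C_2),(F',C_2))$. Now apply Theorem~\ref{thm:main}, noting that $2\in J$, $E_2=C_2$ and $n_1=2$.
\end{proof}

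The first assertion is that of \cite[Proposition 9.2.13]{CRWe} when $F$ is not free. The sufficient condition for simplicity in \cite[Theorem 1.1]{LB} is that $F$ is transitive and $F'$ is generated by the groups $[F'_x,F'_x]$ and $F_x$. It is not necessary, as one sees from $F'=\Alt(5)$ acting on $12$ points, with the regular subgroup $F=\Alt(4)$. On the other hand, for $C_4\leq\Sym(4)$ the simple subgroup has index eight, although no proper normal subgroup of $\Sym(4)$ contains $C_4$.

We end with an application for which singular tree-walls of rung type are needed.

\begin{corollary}\label{cor:dense}
Let $\Delta$ be thick and locally finite. Then $\Aut(\Delta)$ has a finitely generated simple subgroup that is dense in the permutation topology. More precisely, if each $F_i$ is regular and $\acute F_i=\Sym(\Omega_i)$, then $N$ is such a subgroup, and $\G/N\cong(\Z/2\Z)^I$.
\end{corollary}
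\begin{proof}
Here $\acute F_i^+=\Sym(\Omega_i)$ and $D_i=\Alt(\Omega_i)$, so Theorem~\ref{thm:main} gives the quotient. The group $\U(\F)$ acts regularly on the vertices of the connected, locally finite chamber graph. So it is finitely generated and transitive on each $\W_i$. Each $K_\T$ is finite, because the kernel of $\sigma(\cdot,\T)$ lies in a chamber stabilizer of $\U(\F)$. By Lemmas~\ref{lem:sameorbits} and~\ref{lem:K}(iii), $\G$ is finitely generated, and hence so is $N$.

Let $g\in\Aut(\Delta)$, and let $C$ be a ball around a chamber $c$. For each $i$, choose a finite subtree $\Theta_i$ as in Lemma~\ref{lem:extend} containing all $i$-tree-walls that meet $C$. Keep the local actions of $g$ on the $\Theta_i$, and extend them by that lemma. We obtain $g'\in\G$ with $g'c=gc$, which agrees with $g$ on $C$ by Lemma~\ref{lem:lift}(i). So $\G$ is dense, and the closure of $N$ is a nontrivial normal subgroup of $\Aut(\Delta)$. The latter group is simple, by \cite[Theorem 1.1]{Cap} or by Theorem~\ref{thm:main}(ii).
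\end{proof}

\end{document}
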